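\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Stable linear projections of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a compact subset of $\R^n$ has topological dimension greater than
$n-n/k$, then some linear projection onto $\R^k$ has a stable value on it.
This bound is sharp for all $n$ and $k$, and so gives the correct form of a
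statement published by Chogoshvili in 1938. In particular, for every $m$
there is an $m$-dimensional compact set in $\R^{2m}$ on which no linear map
to the plane has a stable value.
\end{abstract}

\maketitle

\section{Introduction}

Alexandroff \cite{Ale28} showed that a compact set $X\sub\R^n$ has dimension
at least $m$ exactly when there is a polyhedron of dimension $n-m$ from which
$X$ cannot be removed by arbitrarily small perturbations. In 1938 Chogoshvili
\cite{Cho} asserted that one can use an affine subspace in place of the
polyhedron. This would mean that the dimension of $X$ is always detected by a
stable value of a linear map $\R^n\to\R^m$.

The assertion turned out to be false. Sitnikov \cite{Sit} disproved its
version for noncompact sets. For each $m\ge2$, Sternfeld \cite{Ste}
constructed an $m$-dimensional compact set in some Euclidean space on which no
projection onto a two-dimensional \emph{coordinate} plane has a stable value.
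Dranishnikov \cite{Dra} then found a two-dimensional compact set in $\R^4$
that can be removed from every affine plane. Positive results were obtained
under additional hypotheses, by Dobrowolski, Levin and Rubin \cite{DLR} for
two-dimensional absolute neighborhood retracts and by Kighuradze \cite{Kig}
for sets in special position.

These results leave open what is true in place of Chogoshvili's assertion.
For which $k$ must an $m$-dimensional compact set in $\R^n$ have a stable
linear projection onto $\R^k$? We answer this for all $k$, $m$ and $n$.

\begin{theorem}\label{main}
Let $1\le k\le n$ and $0\le m\le n$. The following are equivalent.
\begin{itemize}
\item[(i)] Every compact set $X\sub\R^n$ of topological dimension $m$ meets
some affine subspace of codimension $k$ stably.
\item[(ii)] $k(n-m)<n$.
\end{itemize}
\end{theorem}

Stable intersections and stable values are defined in Section~\ref{prelim}.
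The theorem says that the largest dimension of a compact set in $\R^n$ which
can be removed from every affine subspace of codimension $k$ is
$$ n-\lceil n/k\rceil . $$
For $n=4$ and $k=2$ the existence of such a set is Dranishnikov's theorem.
Apart from this case, its direct consequences, and the classical cases $k=1$
and $m\ge n-1$, both implications are new as far as we know.

One might expect that a large enough dimension forces at least a stable
projection onto a plane, once all linear maps are allowed. It does not.
Sternfeld's theorem extends from coordinate projections to all projections,
and the least ambient dimension can be found exactly.

\begin{corollary}\label{planes}
Let $m\ge2$. There is a compact set of dimension $m$ in $\R^{2m}$ on which no
linear map $\R^{2m}\to\R^2$ has a stable value. There is no such set in
$\R^{2m-1}$.
\end{corollary}

We sketch the two halves of the proof. Suppose first that $X$ is removable
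from all affine subspaces of codimension $k$. Removals from subspaces with
independent normal spaces do not interfere with each other. If $kd<n$, there
is room to combine $d$ of them at a time. This suffices to remove $X$, in a
parametrized sense, from a cone over any polyhedron of dimension $d-1$.
Alexander duality then gives $\dim X<n-d$.

For the examples we may assume $n=rk$. We delete from a ball thin
neighborhoods of a sequence of slightly curved subspaces of codimension $k$,
which accumulate at every affine subspace of that codimension. The first
$r+1$ of them carry an $(r-1)$-cycle, and we must show that this cycle never
bounds in the deleted set. Deleting a dense sequence of sets while preserving
a linking class is an old device, used already in \cite{Sit}. The difficulty
here is that a neighborhood, once deleted, is crossed by all later subspaces
in all possible positions. We overcome it by taking the curved subspaces to be
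sections of one generic graph in $\R^{2n}$ by affine subspaces whose
coefficients form a Vandermonde matrix. Any $r$ of the neighborhoods then
intersect in a set with small components, at a scale that depends only on the
earliest of them. A Mayer--Vietoris argument shows that this property alone
keeps the cycle from bounding.

\medskip\noindent{\bf Notation.}
We write $\dim$ for covering dimension, $\#J$ for the cardinality of a set
$J$, and $\bar B$ for the closure of a set $B$. Singular homology and reduced
singular homology are denoted by $H_*$ and $\tilde H_*$. \v Cech cohomology
and its version with compact supports are denoted by $\check H^*$ and $H_c^*$.
We let $\N=\{1,2,\dots\}$ and $[a]=\{1,\dots,a\}$. For $J\sub\N$ we put
$J_{>a}=\{j\in J:j>a\}$.

\section{Stable values and duality}\label{prelim}

\begin{definition}
A compact set $X\sub\R^n$ is \emph{removable} from a set $P\sub\R^n$ if for
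every $\eps>0$ there is a continuous map $f\colon X\to\R^n\sm P$ with
$|f(x)-x|<\eps$ for all $x\in X$. Otherwise $X$ \emph{meets $P$ stably}.

A point $c\in\R^k$ is a \emph{stable value} of a continuous map
$g\colon X\to\R^k$ if $c$ lies in the image of every continuous map
$X\to\R^k$ that is sufficiently close to $g$ in the uniform metric.
\end{definition}

Let $p\colon\R^n\to\R^k$ be a linear surjection. Then $X$ meets $p^{-1}(c)$
stably if and only if $c$ is a stable value of $p|_X$. Indeed, a perturbation
$f$ of the inclusion gives the perturbation $p\circ f$ of $p|_X$. Conversely,
a perturbation $g$ of $p|_X$ comes from $f(x)=x+R(g(x)-p(x))$, where $R$ is a
linear right inverse of $p$.

We need two classical facts. The first is due to Alexandroff \cite{Ale32}. We
recall how it follows from the cohomological description of dimension.

\begin{lemma}\label{alex}
Let $X\sub\R^n$ be compact.
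\begin{itemize}
\item[(i)] If $H_q(B\sm X;\Z/2)\ne0$ for some open ball $B$ and some $q\ge1$,
then $\dim X\ge n-q-1$.
\item[(ii)] If $\dim X=m$ and $1\le m<n$, then there is an open ball $B$ with
$\tilde H_{n-m-1}(B\sm X;\Z)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j<n$ and any coefficient group, Alexander duality \cite[Ch.~6]{Spa} gives
$$ H^j_c(X\cap B)\cong H_{n-j}(B,B\sm X)\cong\tilde H_{n-j-1}(B\sm X). $$
The group on the left vanishes for $j>\dim X$. This proves (i).

If $\dim X=m$, then $H^m_c(U;\Z)\ne0$ for some relatively open set $U\sub X$
\cite[Ch.~VIII]{HW}. For relatively open sets $U'$ and $U''$ we have
$H_c^{m+1}(U'\cap U'')=0$, so the map
$$ H_c^m(U')\oplus H^m_c(U'')\to H^m_c(U'\cup U'') $$
is onto. Moreover, $H_c^m$ commutes with increasing unions. Since $U$ is a
countable union of sets $X\cap B$, one of these has $H^m_c(X\cap B;\Z)\ne0$.
This proves (ii).
\end{proof}

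\begin{lemma}\label{gauss}
Let $n\ge2$, let $A\sub\R^n$ be compact, and let $\Sigma\sub\R^n\sm A$ be a
compact polyhedron. Suppose that the map
$$ \gamma\colon A\times\Sigma\to\R^n\sm\{0\},\qquad \gamma(x,y)=x-y, $$
is homotopic to a map that does not depend on $y$. Then the homomorphism
$\tilde H_*(\Sigma;\Z)\to\tilde H_*(\R^n\sm A;\Z)$ is zero.
\end{lemma}

\begin{proof}
Let $\omega$ generate $H^{n-1}(\R^n\sm\{0\};\Z)$. Up to sign, the duality
isomorphism $\tilde H_q(\R^n\sm A)\to\check H^{n-q-1}(A)$ sends a class $z$
carried by $\Sigma$ to the slant product $\gamma^*\omega/z$; see
\cite[Sect.~6.2]{Spa}. By hypothesis $\gamma^*\omega=\alpha\times1$ for some
$\alpha\in\check H^{n-1}(A)$. The slant product of such a class with a reduced
homology class is zero.
\end{proof}

\section{Removing cones}

This section contains the positive half of Theorem~\ref{main}.

\begin{proposition}\label{positive}
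Let $X\sub\R^n$ be a compact set with empty interior that is removable from
every affine subspace of codimension $k$. If $d\ge1$ and $kd<n$, then
$\tilde H_{d-1}(B\sm X;\Z)=0$ for every open ball $B$.
\end{proposition}

Let $\Sigma$ be a finite rectilinear simplicial complex in $\R^n$ of dimension
at most $d-1$. A \emph{flag} in $\Sigma$ is a nonempty set of simplices that
is totally ordered by inclusion.

\begin{lemma}\label{independent}
If $kd<n$, there are linear maps $p_\sigma\colon\R^n\to\R^k$, one for each
simplex $\sigma$ of $\Sigma$, such that $p_\sigma$ vanishes on $\sigma$ and
such that for every flag $\mathcal F$ the map
$$ (p_\sigma)_{\sigma\in\mathcal F}\colon\R^n\to(\R^k)^{\mathcal F} $$
is onto.
\end{lemma}

\begin{proof}
The families $(p_\sigma)$ with $p_\sigma|_\sigma=0$ for all $\sigma$ form a
vector space. Surjectivity for a given flag is a Zariski open condition on
this space, and there are finitely many flags. So it is enough to treat a
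single flag $\sigma_0\subsetneq\dots\subsetneq\sigma_l$.

Let $j=\dim\sigma_i$. The linear functionals that vanish on $\sigma_i$ form a
space of dimension at least $n-1-j$. Since $l-i+1\le d-j$, we have
$$ (l-i+1)k\le (d-j)k\le n-1-j. $$
Hence we can choose $p_{\sigma_l},p_{\sigma_{l-1}},\dots,p_{\sigma_0}$ in this
order, keeping all their components linearly independent.
\end{proof}

\begin{lemma}\label{cover}
Let the maps $p_\sigma$ be as above and let $\mu>0$. Then $\Sigma$ is covered
by closed sets $N_\sigma\sub\Sigma$ such that $|p_\sigma|<\mu$ on $N_\sigma$,
and such that $\{\sigma:y\in N_\sigma\}$ is a flag for every $y\in\Sigma$.
\end{lemma}

\begin{proof}
Let $b_\sigma$ be the barycenter of $\sigma$. Write
$y=\sum_\sigma\beta_\sigma(y)b_\sigma$, using the barycentric coordinates of
the barycentric subdivision. The simplices $\sigma$ with $\beta_\sigma(y)>0$
form a flag. For $0<\theta<1$ define
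$$ N_\sigma=\{y\in\Sigma:\theta^{-\dim\sigma}\beta_\sigma(y)\ge
\theta^{-\dim\tau}\beta_\tau(y)\text{ for all }\tau\}. $$
These sets are closed and cover $\Sigma$. We have $\beta_\sigma>0$ on
$N_\sigma$, which gives the statement about flags.

If $y\in N_\sigma$, then $\beta_\tau(y)\le\theta$ for all
$\tau\supsetneq\sigma$. Since $p_\sigma(b_\tau)=0$ for $\tau\sub\sigma$, it
follows that $|p_\sigma(y)|\le d\theta\max_\tau|p_\sigma(b_\tau)|$. This is
less than $\mu$ when $\theta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive}]
A given class in $\tilde H_{d-1}(B\sm X;\Z)$ is carried by a finite
rectilinear complex $\Sigma\sub B\sm X$ of dimension at most $d-1$. As $X$ has
empty interior, we may assume after a translation that $0\in B\sm X$. Put
$A=(X\cap\bar B)\cup\partial B$. Choose $\eps>0$ such that
\begin{equation}\label{eps}
\dist(\Sigma\cup\{0\},A)\ge\eps,\qquad
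\dist(ty,\partial B)\ge\eps\quad(y\in\Sigma,\ 0\le t\le1).
\end{equation}

Take maps $p_\sigma$ as in Lemma~\ref{independent}. For each flag $\mathcal F$
fix a linear right inverse $R_{\mathcal F}$ of
$(p_\sigma)_{\sigma\in\mathcal F}$. Since $X$ is removable from
$\ker p_\sigma$, there are arbitrarily small continuous maps
$u_\sigma\colon X\to\R^k$ such that $p_\sigma+u_\sigma$ has no zero on $X$. We
take them so small that
$$ v_{\mathcal F}(x):=R_{\mathcal F}\big((u_\sigma(x))_{\sigma\in\mathcal F}\big) $$
has norm at most $\eps/2$ for all $x\in X$ and all flags $\mathcal F$. By
compactness there is $\mu>0$ such that $|p_\sigma+u_\sigma|\ge\mu$ on $X$ for
all $\sigma$.

Now apply Lemma~\ref{cover} with this $\mu$. The relatively open sets
$$ O_{\mathcal F}=\Sigma\sm\bigcup_{\sigma\notin\mathcal F}N_\sigma $$
cover $\Sigma$. Let $(\phi_{\mathcal F})$ be a partition of unity subordinate
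to them, and define
$$ v(x,y)=\sum_{\mathcal F}\phi_{\mathcal F}(y)\,v_{\mathcal F}(x),
\qquad (x,y)\in X\times\Sigma. $$
If $y\in N_\sigma$, then every flag with $\phi_{\mathcal F}(y)>0$ contains
$\sigma$. So $p_\sigma(v(x,y))=u_\sigma(x)$, and for $0\le t\le1$ we obtain
$$ p_\sigma\big(x+v(x,y)-ty\big)=p_\sigma(x)+u_\sigma(x)-tp_\sigma(y)\ne0. $$
As the sets $N_\sigma$ cover $\Sigma$, this shows that
\begin{equation}\label{nozero}
x+v(x,y)-ty\ne0
\end{equation}
for all $x\in X$, $y\in\Sigma$ and $0\le t\le1$.

Extend $v$ continuously from $(X\cap\bar B)\times\Sigma$ to $A\times\Sigma$,
keeping $|v|\le\eps/2$. By \eqref{eps}, the relation \eqref{nozero} also holds
for $x\in\partial B$. We get homotopies of maps
$A\times\Sigma\to\R^n\sm\{0\}$,
$$ x-y\ \simeq\ x+v(x,y)-y\ \simeq\ x+v(x,y)\ \simeq\ x. $$
The middle one is given by \eqref{nozero}. The other two are linear, and they
avoid $0$ by \eqref{eps}.

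By Lemma~\ref{gauss} our class vanishes in $\R^n\sm A$. Since $B\sm X$ is a
union of components of $\R^n\sm A$, it vanishes in $B\sm X$.
\end{proof}

\section{A sequence of curved subspaces}\label{curved}

In this section and the next we assume that $n=rk$ with $r\ge2$. We write
points of $\R^n$ as $x=(x^1,\dots,x^r)$ with $x^i\in\R^k$, and we let $B$ be
the open ball of radius $2$ about the origin.

We begin with a general position statement, in the spirit of a theorem of
Roberts \cite{Rob} on the intersections of a generic embedding with affine
subspaces.

\begin{lemma}\label{generic}
There is a polynomial map $\psi\colon\R^n\to\R^n$ with the following property.
If $\Psi(x)=(x,\psi(x))$, then $\Psi^{-1}(Q)$ is totally disconnected for
every affine subspace $Q\sub\R^{2n}$ of codimension $n$.
\end{lemma}

\begin{proof}
Let $q=4n^2+1$, and let $\mathcal V$ be the space of polynomial maps
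$\R^n\to\R^n$ of degree less than $q$. We show that almost every
$\psi\in\mathcal V$ has the property.

By row reduction, each $Q$ can be written as
$$ Q=\{(x,y):x\in E,\ Ty=S(x)\}. $$
Here $E\sub\R^n$ is an affine subspace of some dimension $i$, the map
$T\colon\R^n\to\R^i$ is linear and onto, and $S\colon\R^n\to\R^i$ is affine.
Suppose that $\Psi^{-1}(Q)$ contains a connected set with more than one point.
Then $i\ge1$, and one of the $n$ real coordinate functions, say $\lambda$, is
nonconstant on this set. So $\Psi^{-1}(Q)$ contains points $\xi_1,\dots,\xi_q$
at which $\lambda$ takes distinct rational values $t_1,\dots,t_q$.

Fix $i$, $\lambda$ and $t_1,\dots,t_q$; there are countably many choices. The
triples $(E,T,S)$ with $\lambda$ nonconstant on $E$ form a manifold of
dimension at most $4n^2$. Given such a triple, each $\xi_j$ ranges over the
$(i-1)$-dimensional space $E\cap\{\lambda=t_j\}$. Given the triple and the
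points, the equations
$$ T\psi(\xi_j)=S(\xi_j),\qquad j=1,\dots,q, $$
impose $qi$ independent affine conditions on $\psi$. This holds because $T$ is
onto and because polynomials in $\lambda$ of degree less than $q$ take
arbitrary values at the points $\xi_j$.

Thus the maps $\psi$ in question lie in the smooth image of a manifold of
dimension at most
$$ 4n^2+q(i-1)+\dim\mathcal V-qi<\dim\mathcal V. $$
They form a set of measure zero.
\end{proof}

Fix such a map $\psi=(\psi^1,\dots,\psi^r)$. The property is preserved when
$\psi$ is multiplied by a nonzero constant. So we may assume that on $\bar B$
each $\psi^i$ has norm and Lipschitz constant at most
$$ \kappa:=1/(4r+2). $$
In particular, $\Psi$ is $2$-Lipschitz on $\bar B$.

\begin{lemma}\label{small}
For every $\rho>0$ there is $\eta(\rho)>0$ such that, for every affine
subspace $Q\sub\R^{2n}$ of codimension $n$, all connected subsets of
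$$ \{x\in\bar B:\dist(\Psi(x),Q)\le\eta(\rho)\} $$
have diameter at most $\rho$.
\end{lemma}

\begin{proof}
Otherwise there are subspaces $Q_j$ and continua $Y_j\sub\bar B$ of diameter
greater than $\rho$ such that $\dist(\Psi(x),Q_j)\le1/j$ on $Y_j$. Along a
subsequence, $Q_j$ converges to an affine subspace $Q$ of codimension $n$, and
$Y_j$ converges in the Hausdorff metric to a continuum $Y$ of diameter at
least $\rho$. Then $Y\sub\Psi^{-1}(Q)$, contrary to Lemma~\ref{generic}.
\end{proof}

Fix a unit vector $e\in\R^k$. Choose a sequence $(\ell_a)_{a\in\N}$ that is
dense in the space of affine maps $\R^n\to\R^k$ and begins with
$$ \ell_a(x)=x^a\quad(1\le a\le r),\qquad \ell_{r+1}(x)=e-x^1-\dots-x^r. $$
Put $\eps_a=2^{-a}$, and define $\Lambda_a\colon\R^{2n}\to\R^k$ and
$F_a\colon\R^n\to\R^k$ by
$$ \Lambda_a(x,y)=\ell_a(x)+\sum_{i=1}^r\eps_a^{\,i}\,y^i,\qquad
F_a=\Lambda_a\circ\Psi. $$
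The zero sets of the maps $F_a$ are our curved subspaces. Note that
\begin{equation}\label{close}
|F_a-\ell_a|\le2\kappa\eps_a\le\kappa\quad\text{on }\bar B.
\end{equation}

For $J\sub\N$ with $\#J\le r$ let
$$ Q_J=\bigcap_{a\in J}\Lambda_a^{-1}(0),\qquad d_J(x)=\dist(\Psi(x),Q_J). $$
We write $d_a$ for $d_{\{a\}}$, and we have $d_\emptyset=0$. The next lemma
says that each subspace $\Lambda_a^{-1}(0)$ is uniformly transverse to the
intersections of the later ones.

\begin{lemma}\label{transverse}
Each $Q_J$ is an affine subspace of codimension $k\,\#J$. For each $a\in\N$
there is a constant $C_a\ge1$ such that
$$ d_{J\cup\{a\}}\le C_a(d_a+d_J) $$
whenever $\#J\le r-1$ and all elements of $J$ are greater than $a$.
\end{lemma}

\begin{proof}
For $a$ and $J$ as in the second statement, consider the polynomial
$$ \pi(t)=\frac t{\eps_a}\prod_{b\in J}\frac{t-\eps_b}{\eps_a-\eps_b}
=\sum_{i=1}^rc_it^i. $$
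It satisfies $\pi(\eps_a)=1$ and $\pi(\eps_b)=0$ for $b\in J$. Since
$\eps_a-\eps_b\ge\eps_a/2$, we have $\sum_i|c_i|\le(4/\eps_a)^r$.

For $w\in\R^k$ let $\hat w=(0,(c_1w,\dots,c_rw))\in\R^{2n}$. Translation by
$\hat w$ adds $\pi(\eps_b)w$ to $\Lambda_b$. So it preserves $Q_J$ and adds $w$
to $\Lambda_a$. In particular, if $Q_J$ is nonempty, then $\Lambda_a$ maps it
onto $\R^k$. The first statement follows by induction on $\#J$.

Let $\zeta$ be the point of $Q_J$ nearest to $\Psi(x)$, and let
$w=\Lambda_a(\zeta)$. If $L_a$ is the Lipschitz constant of $\Lambda_a$, then
$|w|\le L_a(d_a(x)+d_J(x))$. Since $\zeta-\hat w\in Q_{J\cup\{a\}}$, the
inequality holds with $C_a=1+L_a(4/\eps_a)^r$.
\end{proof}

The functions $d_J$ are $2$-Lipschitz on $\bar B$, and $d_J\le d_{J'}$ when
$J\sub J'$.

The first $r+1$ curved subspaces contain the faces of a simplex. Let
$$ \Delta=\Big\{t\in\R^{r+1}:t_a\ge0,\ \sum_at_a=1\Big\}. $$

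\begin{lemma}\label{simplex}
There are continuous maps $s\colon\Delta\to B$ and
$w\colon\Delta\to\R^k\sm\{0\}$ such that $F_a(s(t))=t_aw(t)$ for all
$t\in\Delta$ and $a\in[r+1]$.
\end{lemma}

\begin{proof}
Let $g_a=F_a-\ell_a$ and $g=g_1+\dots+g_{r+1}$. On $\bar B$ each $g_a$ has norm
and Lipschitz constant at most $\kappa$. For $t\in\Delta$ define
$\Phi_t\colon\bar B\to\R^n$ by
$$ \Phi_t(x)^a=t_a(e+g(x))-g_a(x),\qquad a\in[r]. $$
Since $(2r+1)\kappa=1/2$, this map has norm at most $3/2$ and Lipschitz
constant at most $1/2$. So it has a unique fixed point $s(t)\in B$, which
depends continuously on $t$.

Put $w(t)=e+g(s(t))$. This vector is nonzero because $|g|<1$. The required
equation holds for $a\in[r]$ by the definition of $\Phi_t$. It follows for
$a=r+1$ from the identity $F_1+\dots+F_{r+1}=e+g$.
\end{proof}

Let $v=s(1,0,\dots,0)$. Then $F_1(v)\ne0$, so $d_1(v)>0$. We put
$\delta_1=d_1(v)/4$, and for $a\ge2$ we successively choose $\delta_a>0$ such
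that
\begin{equation}\label{delta}
3C_a\delta_a\le\min\{\eta(\delta_{a-1}/4),\ \delta_{a-1}/2\}.
\end{equation}
Our example is the compact set
\begin{equation}\label{defX}
X=\{x\in\bar B:d_a(x)\ge\delta_a\text{ for all }a\in\N\}.
\end{equation}

\begin{lemma}\label{unstable}
No affine map $\R^n\to\R^k$ has a stable value on $X$.
\end{lemma}

\begin{proof}
Let $p$ be an affine map and let $c\in\R^k$. Some subsequence of $(\ell_a)$
converges to $p-c$. By \eqref{close}, the corresponding maps $F_a+c$ converge
to $p$ uniformly on $X$. They omit the value $c$ on $X$, because $F_a(x)=0$
implies $d_a(x)=0$.
\end{proof}

\section{The dimension of the example}

All chains and homology groups in this section have coefficients in $\Z/2$. We
regard the map $s$ of Lemma~\ref{simplex} as a singular $r$-simplex. Its
$a$-th face lies in the zero set of $F_a$, so $\partial s$ is a cycle in
$B\sm X$. Our aim is the following statement.

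\begin{proposition}\label{survives}
The cycle $\partial s$ does not bound in $B\sm X$.
\end{proposition}

We use the Mayer--Vietoris complex of a family of open sets; compare
\cite[Sect.~15]{BT}. Let $S_*$ denote singular chains. Let $W_1,\dots,W_l$ be
open subsets of a space $W$, and put $W_I=W\cap\bigcap_{i\in I}W_i$. Define
$$ M(W;W_1,\dots,W_l)=\bigoplus_{I\sub[l]}S_*(W_I)\,e_I, $$
where the symbol $e_I$ has degree $\#I$ and the differential is
\begin{equation}\label{D}
D(c\,e_I)=(\partial c)\,e_I+\sum_{i\in I}c\,e_{I\sm\{i\}}.
\end{equation}

\begin{lemma}\label{MV}
Taking the coefficient of $e_\emptyset$ induces a natural isomorphism
$$ H_*\big(M(W;W_1,\dots,W_l)\big)\cong H_*(W,W_1\cup\dots\cup W_l). $$
\end{lemma}

\begin{proof}
Fix a singular simplex $c$ in $W$. Under the second term of \eqref{D}, the
elements $c\,e_I$ span a complex which is acyclic unless $c$ lies in none of
the sets $W_i$. Hence the map from $M$ to $S_*(W)/\sum_iS_*(W_i)$ induces an
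isomorphism in homology. Since the sets $W_i$ are open, the latter complex
computes the relative homology.
\end{proof}

To follow the cycle through the construction we need a slightly enlarged
system of sets at each stage. For $a\in\N$ and a finite set $J\sub\N$ with
$\#J_{>a}\le r$, let $V^a_J$ be the set of all $x\in B$ such that
$$ d_i(x)<\delta_i+\delta_a\quad\text{for all }i\in J\cap[a],
\qquad\text{and}\qquad d_{J_{>a}}(x)<\delta_a. $$
These sets are open, and $V^a_{J'}\sub V^a_J$ when $J\sub J'$. We write $V^a_i$
for $V^a_{\{i\}}$. Let $\mathcal K_a$ be the family of all sets $K\sub\N$ with
$\#K=r$ and $\min K=a$.

\begin{lemma}\label{inclusions}
Let $a\ge2$.
\begin{itemize}
\item[(i)] If $\#J_{>a}\le r-1$, then $V^a_J\sub V^{a-1}_J$.
\item[(ii)] Let $K\in\mathcal K_a$, let $Y$ be a component of $V^a_K$, and let
$\hat Y$ be its convex hull. Then $\hat Y\sub V_K^{a-1}$. If $Y$ meets $V^a_i$
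for some $i<a$, then $\hat Y\sub V^{a-1}_i$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{delta} we have $\delta_a\le\delta_{a-1}/2$. This gives (i) when
$a\notin J$. If $a\in J$ and $x\in V^a_J$, then $d_a(x)<2\delta_a$ and
$d_{J_{>a}}(x)<\delta_a$. So Lemma~\ref{transverse} gives
\begin{equation}\label{dK}
d_{J_{>a-1}}(x)<3C_a\delta_a\le\delta_{a-1}/2,
\end{equation}
and (i) follows in this case too.

For (ii), note that $Q_K$ has codimension $rk=n$, and that $d_K<3C_a\delta_a$
on $V^a_K$ by \eqref{dK}. By \eqref{delta} and Lemma~\ref{small}, the sets $Y$
and $\hat Y$ have diameter at most $\delta_{a-1}/4$. Therefore each of the
functions $d_K$ and $d_i$ varies by at most $\delta_{a-1}/2$ on $\hat Y$. It
follows that $d_K<\delta_{a-1}$ on $\hat Y$, which means that
$\hat Y\sub V^{a-1}_K$. If $Y$ meets $V^a_i$, then on $\hat Y$ we have
$$ d_i<\delta_i+\delta_a+\delta_{a-1}/2\le\delta_i+\delta_{a-1}. \qedhere $$
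\end{proof}

For $a\in\N$ and $1\le b\le a+1$ define
$$ \mathcal C(a,b)=\bigoplus_{J}S_*(V^a_J)\,e_J, $$
where $J$ runs over the nonempty finite subsets of $\N$ with
$\#J_{>b}\le r-1$. The differential is given by \eqref{D}, with the convention
$e_\emptyset=0$. Thus the first index specifies the open sets, and the second
specifies which intersections are used. Clearly $\mathcal C(a,b-1)$ is a
subcomplex of $\mathcal C(a,b)$.

\begin{lemma}\label{quotient}
Let $a\ge2$ and $h\in\{a-1,a\}$, and put $T^h=\bigcup_{i<a}V^h_i$. Then
$$ H_p\big(\mathcal C(h,a)/\mathcal C(h,a-1)\big)\cong
\bigoplus_{K\in\mathcal K_a}H_{p-r}(V^h_K,\,V^h_K\cap T^h). $$
These isomorphisms are compatible with the inclusions $V^a_J\sub V^{a-1}_J$.
\end{lemma}

\begin{proof}
A set $J$ occurs in $\mathcal C(h,a)$ but not in $\mathcal C(h,a-1)$ precisely
when $J=I\cup K$ with $I\sub[a-1]$ and $K\in\mathcal K_a$. For such a set,
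$$ V^h_J=V^h_K\cap\bigcap_{i\in I}V^h_i. $$
Removing an element of $K$ from $J$ gives a set that occurs in
$\mathcal C(h,a-1)$. So the quotient is the direct sum over $K\in\mathcal K_a$
of the complexes
$$ M(V^h_K;\ V^h_K\cap V^h_1,\ \dots,\ V^h_K\cap V^h_{a-1}), $$
with degrees shifted by $r$. Now apply Lemma~\ref{MV}.
\end{proof}

Next we lift $\partial s$ to these complexes. For a nonempty proper subset $J$
of $[r+1]$, let $s_J$ be the restriction of $s$ to the face
$\{t\in\Delta:t_j=0\text{ for }j\in J\}$. This is a singular simplex of
dimension $r-\#J$. The function $d_J$ vanishes on its image, so it lies in
$V^a_J$ for every $a$. Put
$$ z=\sum_{\emptyset\ne J\subsetneq[r+1]}s_J\,e_J. $$
We have $\partial s_J=\sum_{j\in[r+1]\sm J}s_{J\cup\{j\}}$ if $\#J<r$, and
$\partial s_J=0$ if $\#J=r$. Hence $Dz=0$. Every $J\sub[r+1]$ satisfies
$\#J_{>2}\le r-1$. So $z$ is a cycle of degree $r$ in $\mathcal C(a,b)$
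whenever $2\le b\le a+1$.

\begin{lemma}\label{neverbounds}
For every $a\ge2$, the cycle $z$ is not a boundary in $\mathcal C(a,a)$.
\end{lemma}

\begin{proof}
We use induction on $a$. Let $K=\{2,\dots,r+1\}$. The image of $z$ in
$\mathcal C(2,2)/\mathcal C(2,1)$ is $s_Ke_K$, and $s_K$ is the point $v$.
Under the isomorphism of Lemma~\ref{quotient} it becomes the class of $v$ in
$H_0(V^2_K,V^2_K\cap V^2_1)$. If the component of $v$ in $V^2_K$ met $V^2_1$,
then Lemma~\ref{inclusions}\,(ii) would give $v\in V^1_1$, that is,
$d_1(v)<2\delta_1$. But $d_1(v)=4\delta_1$. So this class is nonzero, which
settles the case $a=2$.

Now let $a\ge3$. By Lemma~\ref{inclusions}\,(i) there is an inclusion of pairs
of complexes
$$ \big(\mathcal C(a,a),\mathcal C(a,a-1)\big)\to
\big(\mathcal C(a-1,a),\mathcal C(a-1,a-1)\big). $$
We claim that it induces the zero map on the homology of the quotients in
degree $r+1$. By Lemma~\ref{quotient} we have to show that
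$$ H_1(V^a_K,V^a_K\cap T^a)\to H_1(V^{a-1}_K,V^{a-1}_K\cap T^{a-1}) $$
is zero for each $K\in\mathcal K_a$. The group on the left is the direct sum
of the groups $H_1(Y,Y\cap T^a)$, where $Y$ runs over the components of the
open set $V^a_K$. We apply Lemma~\ref{inclusions}\,(ii) to each $Y$. If $Y$
meets $T^a$, then the map on this summand factors through
$H_1(\hat Y,\hat Y)=0$. If it does not, then the map factors through
$H_1(\hat Y)$, which vanishes because $\hat Y$ is convex. This proves the
claim.

Suppose that $z=Dc$ with $c\in\mathcal C(a,a)$ of degree $r+1$. Since
$z\in\mathcal C(a,a-1)$, the chain $c$ is a relative cycle. By the claim we can
write $c=Dc'+c''$ with $c'\in\mathcal C(a-1,a)$ and
$c''\in\mathcal C(a-1,a-1)$. Then $z=Dc''$, contrary to the induction
hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{survives}]
Suppose that $\partial s=\partial c$ for a chain $c$ in $B\sm X$. By
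\eqref{defX} and compactness, there is $a\ge r+1$ such that $c$ lies in
$$ W:=V^a_1\cup\dots\cup V^a_a. $$
The complex $M=M(W;V^a_1,\dots,V^a_a)$ is acyclic by Lemma~\ref{MV}. In $M$,
where $e_\emptyset$ is not set equal to zero, we have
$Dz=(\partial s)e_\emptyset$. So $z+c\,e_\emptyset$ is a cycle in $M$, and hence
a boundary. It follows that $z$ is a boundary in $M/S_*(W)e_\emptyset$.

This quotient is the subcomplex of $\mathcal C(a,a)$ formed by the summands
with $J\sub[a]$. We have reached a contradiction with
Lemma~\ref{neverbounds}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume (ii), and let $X\sub\R^n$ be a compact set of dimension $m$. Note that
(ii) forces $m\ge1$. If $m=n$, then $X$ has an interior point
\cite[Ch.~IV]{HW}. So $X$ contains a $k$-dimensional disc parallel to the first
$k$ coordinate axes. By Brouwer's theorem, the projection onto these
coordinates has a stable value on $X$.

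If $m<n$, then $X$ has empty interior, and $d=n-m$ satisfies $d\ge1$ and
$kd<n$. By Lemma~\ref{alex}\,(ii) there is an open ball $B$ with
$\tilde H_{d-1}(B\sm X;\Z)\ne0$. Proposition~\ref{positive} now shows that $X$
meets some affine subspace of codimension $k$ stably. Hence (ii) implies (i).

For the converse, assume that $k(n-m)\ge n$, and let $r=\lceil n/k\rceil$. Then
$m\le n-r$. A closed subset of a set without stable projections again has no
stable projections. Moreover, a compact metric space of finite dimension
$j\ge1$ contains a closed subset of dimension $j-1$, by the inductive
definition of dimension. So it is enough to find a compact set in $\R^n$ of
dimension at least $n-r$ that is removable from every affine subspace of
codimension $k$.

If $r=1$, then $k=n$. The boundary of a cube has dimension $n-1$, and it can be
removed from any point by a small translation.

If $r\ge2$, let $X\sub\R^{rk}$ be the set \eqref{defX}. By
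Proposition~\ref{survives} and Lemma~\ref{alex}\,(i) we have
$\dim X\ge rk-r$. Consider the projection of $X$ onto the last $rk-n$
coordinates. By Hurewicz's theorem on maps that lower dimension
\cite[Ch.~VI]{HW}, it has a fiber $X'$ with
$$ \dim X'\ge(rk-r)-(rk-n)=n-r. $$
The set $X'$ lies in an affine copy of $\R^n$. Every affine map from this copy
to $\R^k$ extends to an affine map on $\R^{rk}$. By Lemma~\ref{unstable} the
extension has no stable value on $X$, and hence none on $X'$. So $X'$ is the
required set, and (i) fails. \qed

\begin{proof}[Proof of Corollary \ref{planes}]
Apply Theorem~\ref{main} with $k=2$. The inequality $2(n-m)<n$ fails for
$n=2m$ and holds for $n=2m-1$. A linear map of rank less than $2$ has no stable
values, since its image can be translated off any given point.
\end{proof}

The case $k=m$ of the theorem identifies the dimensions in which Chogoshvili's
original assertion is true. The inequality $m(n-m)<n$ is equivalent to
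$(m-1)(n-m-1)<1$. So, for $1\le m\le n$, the assertion holds for all
$m$-dimensional compact sets in $\R^n$ exactly when $m=1$ or $m\ge n-1$.

\end{document}
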